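\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}

\begin{document}

\title[Fuglede's conjecture near the cube]{On the failure of Fuglede's conjecture for star-shaped sets arbitrarily close to the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuglede's conjecture holds for convex bodies. We show that it fails, in both directions, for star-shaped sets arbitrarily close to the unit cube. There are such sets which are spectral but do not tile in every dimension $n\geq7$, and such sets which tile but are not spectral in every dimension $n\geq 6$. They belong to a family of perturbed prisms for which tiling and spectrality are equivalent to two mutually dual systems of linear congruences.
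\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

\begin{definition}\label{def1.1}
Put $e_\lambda(z):=e^{2\pi i\lambda\cdot z}$ for $\lambda,z\in\br^n$. A measurable set $\Omega\subset\br^n$ of finite positive measure is {\it spectral}, with {\it spectrum} $\Lambda$, if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthogonal basis of $L^2(\Omega)$. It {\it tiles} if some family of its translates covers almost every point of $\br^n$ exactly once. It is {\it star-shaped with respect to} a point $w$ if it contains the segment from $w$ to each of its points. We write $Q_n:=[-\frac12,\frac12]^n$.
\end{definition}

\begin{conjecture}\label{co1.2}\cite{Fug74}
A set is spectral if and only if it tiles.
\end{conjecture}

The first counterexample is due to Tao \cite{Tao04}. Both implications were then disproved in dimension three \cite{KM06a,KM06b,FMM06}, and recently in dimension two \cite{Zha26}. On the line, Dutkay and Jorgensen \cite{DJ13} showed that the spectral-tile implication is equivalent to a universal tiling conjecture, which asks whether sets of integers with a common spectrum must have a common tiling complement. For recent work on the line and on cyclic groups see \cite{FS26,Pra26,TZ26,SW26,FK26}. We do not decide the one-dimensional conjecture here. We turn to the question left by the counterexamples: which geometric hypotheses make the conjecture true?

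Two such hypotheses are known. The first is convexity: Lev and Matolcsi \cite{LM22} proved the conjecture for convex bodies in all dimensions. The second is proximity to an interval: Kolountzakis and \L aba \cite{KL04} proved it for sets of measure one contained in an interval of length less than $3/2$. They also showed that planar tiles close to a square tile by a lattice, and are therefore spectral. In the other direction, Greenfeld and Kolountzakis \cite{GK23} showed that connectedness is not enough, by joining the components of a counterexample with bridges in two extra dimensions. All these counterexamples are unions of lattice cubes which are far from convex, and we know of no star-shaped one in the literature.

Our first main result shows that the theorem of Lev and Matolcsi does not survive arbitrarily small perturbations, and that the results of Kolountzakis and \L aba have no analogue for Conjecture \ref{co1.2} in high dimensions.

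\begin{theorem}\label{th1}
Let $0<\varepsilon<1$. There are compact sets $\Omega\subset\br^n$ of measure one such that
\begin{equation}\label{eq1.1}
\begin{gathered}
(1-\varepsilon)Q_n\subset\Omega\subset(1+\varepsilon)Q_n,\\
\Omega\mbox{ is star-shaped with respect to every point of }(1-\varepsilon)Q_n,
\end{gathered}
\end{equation}
and with either one of the following properties.
\begin{enumerate}
\item For any given $n\geq7$: $\Omega$ is spectral and does not tile.
\item For any given $n\geq6$: $\Omega$ tiles and is not spectral.
\end{enumerate}
\end{theorem}

In particular, these sets are homeomorphic to closed balls and have Lipschitz boundary. We do not claim that the dimensions are the smallest possible.

The construction follows the principle behind \cite{DJ13}: a single set can impose several conditions, each harmless on its own, which have a common solution on the spectral side and none on the tiling side, or conversely. In our sets the conditions are linear.

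\begin{definition}\label{def1.4}
Let $d\geq1$ and $m\geq2$. A {\it system of links} is a finite family of triples $(v_k,\xi_k,c_k)$, where the $v_k\in\{0,1\}^m\setminus\{0\}$ generate $\bz^m$, the $\xi_k\in\bz^d$ are primitive vectors, $c_k\in\br$, and the pairs $(v_k,\pm\xi_k)$ are distinct. Its {\it tiling equations}, for a function $t:\bz^m\to\br^d$, are
\begin{equation}\tag{T}\label{eqT}
\xi_k\cdot\big(t(\ell+v_k)-t(\ell)\big)\equiv c_k\quad\mbox{for all $k$ and all }\ell\in\bz^m.
\end{equation}
Its {\it spectral equations}, for a function $\theta:\bz^d\to\br^m$, are
\begin{equation}\tag{S}\label{eqS}
v_k\cdot\big(\theta(\gamma+\xi_k)-\theta(\gamma)\big)\equiv-c_k\quad\mbox{for all $k$ and all }\gamma\in\bz^d.
\end{equation}
Here and below, $\equiv$ means congruence modulo $1$.
\end{definition}

Our second main result realizes these equations geometrically.

\begin{theorem}\label{th2}
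For every system of links and every $0<\varepsilon<1$ there is a compact set $\Omega\subset\br^n$, $n=d+m$, of measure one, which satisfies \eqref{eq1.1} and for which:
\begin{enumerate}
\item $\Omega$ tiles if and only if \eqref{eqT} has a solution;
\item $\Omega$ is spectral if and only if \eqref{eqS} has a solution.
\end{enumerate}
\end{theorem}

A linear solution of either system gives, by transposition and a change of sign, a solution of the other. This is the lattice case of the conjecture, proved in \cite{Fug74}. Quadratic solutions need not transpose, and Theorem \ref{th1} comes from one which does not. The example is adapted from the Mermin--Peres magic square of quantum mechanics \cite{Mer90,Per90}.

Some other ingredients also have earlier sources. Spectra made of independently shifted columns occur in \cite{JP99}. Exchanging the roles of tiling sets and spectra is the method of \cite{KM06b,FMM06}. The measure used in Proposition \ref{pr2.6} is the weak tiling measure of \cite{LM22}. Forcing the position of a neighboring tile by a bump and a matching dent is a standard device.

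\section{Analysis of corrugated prisms}

We start from a prism $Q_d\times P$, where $P$ is a convex lattice tile close to $Q_m$, and carve one pair of shallow corrugations into its facets for each link. Proposition \ref{pr2.3} turns solutions of \eqref{eqT} and \eqref{eqS} into tilings and spectra. Lemma \ref{lem2.4} shows that the corrugations determine the neighbors of $\Omega$ even in a fractional tiling, and this gives the converses in Propositions \ref{pr2.5} and \ref{pr2.6}. Lemma \ref{lem2.7} supplies the example.

Fix a system of links. We may assume $\varepsilon\leq\frac14$. Points of $\br^n$ are written $z=(x,y)$ with $x\in\br^d$, $y\in\br^m$. We identify $\bz^d$ with $\bz^d\times\{0\}$ and denote its standard basis by $u_1,\dots,u_d$. We put $\bt^d:=\br^d/\bz^d$ and $\widehat f(\lambda):=\int f e_{-\lambda}$, and $\|s\|$ is the distance from a real number $s$ to $\bz$.

For $\delta>0$ consider the quadratic form
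$$q(y):=\sum_i y_i^2+\delta\sum_{i<j}(y_i-y_j)^2$$
on $\br^m$, with inner product $\langle\cdot,\cdot\rangle$. Let $P$ be the Voronoi cell of $\bz^m$ for $q$. It is a convex polytope of measure one which tiles by $\bz^m$. By Voronoi's criterion (see \cite{CS92}), the facets of $P$ correspond to the nonzero $\ell\in\bz^m$ such that $\pm\ell$ are the only minimizers of $q$ on $\ell+2\bz^m$, and $\ell/2$ lies in the relative interior of the corresponding facet.

Let $V:=\{0,1\}^m\setminus\{0\}$. If $v\in V$ and $\ell\in v+2\bz^m$, then every square in $q(\ell)$ is at least the corresponding square in $q(v)$, and all are equal only for $\ell=\pm v$. So the facets correspond exactly to $\pm V$. With
$$h_v(y):=\frac{\langle y,v\rangle}{\langle v,v\rangle},\qquad \pi_vy:=y-h_v(y)v,$$
we have $P=\{y:|h_v(y)|\leq\frac12\mbox{ for all }v\in V\}$. As $\delta\to0$, $h_v(y)$ tends to the average of the coordinates of $y$ on the support of $v$. We may therefore fix $\delta$ so that
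$$(1-\tfrac\varepsilon2)Q_m\subset P\subset(1+\tfrac\varepsilon2)Q_m.$$

\begin{definition}\label{def2.1}
Let $B:=Q_d\times P$, $y_*:=(\frac14,0,\dots,0)$ and $U:=\{y:|y|<\frac1{10}\}$. Choose points $w_k\in\pi_{v_k}\br^m$ and $0<\rho<\frac1{20}$ so that the discs
$$\Delta_k:=\{w\in\pi_{v_k}\br^m:q(w-w_k)\leq\rho^2\}$$
are disjoint for links with the same $v_k$, and so that the sets $\pm\frac12v_k+\Delta_k$ lie in the relative interiors of the two facets $h_{v_k}=\pm\frac12$ of $P$. Put
$$f_j(x,y):=\Big(\rho^2-\sum_{i\neq j}x_i^2-|y-y_*|^2\Big)_+,$$
$$g_k(s,y):=\Big(\rho^2-\|s\|^2-q(\pi_{v_k}y-w_k)\Big)_+ .$$
For a small $\eta>0$, the {\it corrugated prism} $\Omega$ is the set of all $(x,y)$ satisfying, for all $j\leq d$ and $v\in V$,
\begin{equation}\label{eq2.1}
-\tfrac12+\eta f_j(x,y)\leq x_j\leq\tfrac12+\eta f_j(x,y),
\end{equation}
\begin{equation}\label{eq2.2}
-\tfrac12+\eta\sum_{k:\,v_k=v}g_k(\xi_k\cdot x,y)\leq h_v(y)\leq\tfrac12+\eta\sum_{k:\,v_k=v}g_k(\xi_k\cdot x-c_k,y).
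\end{equation}
\end{definition}

Take $\eta$ small enough. Then, up to a null set, $\Omega$ is obtained from $B$ by removing the disjoint dents $A_j^-,D_k^-$ and attaching the disjoint bumps $A_j^+,D_k^+$, where
\begin{align*}
A_j^\pm&:=\{(x,y):0<x_j\mp\tfrac12<\eta f_j(x,y)\},\\
D_k^-&:=\{(x,y):x\in Q_d,\ 0<h_{v_k}(y)+\tfrac12<\eta g_k(\xi_k\cdot x,y)\},\\
D_k^+&:=\{(x,y):x\in Q_d,\ 0<h_{v_k}(y)-\tfrac12<\eta g_k(\xi_k\cdot x-c_k,y)\}.
\end{align*}
Clearly $A_j^+=A_j^-+u_j$. Regarding $D_k^\pm$ as subsets of $\bt^d\times\br^m$, we also have
\begin{equation}\label{eq2.3}
D_k^+=D_k^-+(t,v_k)\quad\mbox{whenever }\xi_k\cdot t\equiv c_k .
\end{equation}
Hence $|\Omega|=1$. Note that $Q_d\times U\subset\Omega$, and that a point of $\Omega$ has $x\in Q_d$ unless $|y-y_*|<\rho$.

\begin{lemma}\label{lem2.2}
If $\eta$ is small enough, then $\Omega$ satisfies \eqref{eq1.1}. In particular, $\Omega$ is the closure of its interior.
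\end{lemma}

\begin{proof}
Each inequality defining $\Omega$ has the form $L(z)\leq\frac12+\eta f(z)$, where $L$ is linear, $f$ is bounded and Lipschitz, and the inequalities $L\leq\frac12$ define $B$. The two inclusions follow for small $\eta$. Since $(1-\varepsilon)Q_n$ lies in the interior of $B$, there is $\kappa>0$, independent of $\eta$, such that each $L$ is at most $\frac12-\kappa$ on $(1-\varepsilon)Q_n$.

Let $w\in(1-\varepsilon)Q_n$, $z\in\Omega$ and $z_s:=w+s(z-w)$, $0\leq s\leq1$. If $L(z-w)\geq\eta\operatorname{Lip}(f)|z-w|$, then $L(z_s)-\eta f(z_s)$ is nondecreasing in $s$, so it is at most $\frac12$. Otherwise $L(z_s)\leq\frac12-\kappa+O(\eta)$, which is less than $\frac12+\eta f(z_s)$ for small $\eta$. Thus $z_s\in\Omega$.
\end{proof}

We fix such an $\eta$ from now on.

\begin{proposition}\label{pr2.3}
If $t$ solves \eqref{eqT}, then $\Omega$ tiles by
$$\mathcal T:=\{(t(\ell)+a,\ell):a\in\bz^d,\ \ell\in\bz^m\}.$$
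If $\theta$ solves \eqref{eqS}, then $\Omega$ has the spectrum
$$\Lambda:=\{(\gamma,\theta(\gamma)+b):\gamma\in\bz^d,\ b\in\bz^m\}.$$
\end{proposition}

\begin{proof}
The prism $B$ tiles by $\mathcal T$, and almost everywhere
$$\chi_\Omega=\chi_B+\sum_j(\chi_{A_j^+}-\chi_{A_j^-})+\sum_k(\chi_{D_k^+}-\chi_{D_k^-}).$$
Sum the translates by $\mathcal T$. The terms with $A_j^\pm$ cancel because $\mathcal T$ is $\bz^d$-periodic. By \eqref{eq2.3} and \eqref{eqT}, the copies of $D_k^+$ in the layer $\ell$ cancel the copies of $D_k^-$ in the layer $\ell+v_k$. This proves the first statement.

Since $P$ tiles by $\bz^m$, every translate of $\bz^m$ is a spectrum for $P$. Hence $\Lambda$ is a spectrum for $B$. It is enough to construct a unitary map $L^2(\Omega)\to L^2(B)$ which preserves the inner products with all $e_\lambda$, $\lambda\in\Lambda$. On $L^2(\Omega\cap B)$ we take the identity. We map $L^2(A_j^+)$ onto $L^2(A_j^-)$ by translation, which is allowed because $e_\lambda(u_j)=1$.

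It remains to map $L^2(D_k^+)$ onto $L^2(D_k^-)$. Drop the index $k$. Define a unitary operator $W$ on $L^2(\bt^d)$ by
$$\widehat{Wf}(\gamma):=e^{-2\pi iv\cdot\theta(\gamma)}\widehat f(\gamma),$$
and let $M$ be multiplication by $e_\xi$. Equation \eqref{eqS} says that $WMW^{-1}=e^{2\pi ic}M$. So, for any bounded Borel function $\phi$ on $\br/\bz$, conjugation by $W$ takes multiplication by $\phi(\xi\cdot x)$ to multiplication by $\phi(\xi\cdot x+c)$. In particular, for every $r$, $W$ maps $L^2(\{\|\xi\cdot x-c\|<r\})$ onto $L^2(\{\|\xi\cdot x\|<r\})$.

The section of $D^+$ at height $y$ and the section of $D^-$ at height $y-v$ are such a pair of sets. Therefore
$$f^\flat(\cdot,y-v):=Wf(\cdot,y)$$
defines a unitary map $f\mapsto f^\flat$ of $L^2(D^+)$ onto $L^2(D^-)$. For $\lambda=(\gamma,\zeta)\in\Lambda$ we have $v\cdot\zeta\equiv v\cdot\theta(\gamma)$. Integrating first in $x$ gives $\langle f^\flat,e_\lambda\rangle=\langle f,e_\lambda\rangle$.
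\end{proof}

The next lemma will be applied both to tilings and to the measure produced by a spectrum.

\begin{lemma}\label{lem2.4}
Let $\nu$ be a positive Radon measure on $\br^n$ with $\chi_\Omega*\nu=1$ a.e.\ and $\nu(\{0\})\geq1$.
\begin{enumerate}
\item For $a\in\{0,\pm u_1,\dots,\pm u_d\}$, the measure $\nu$ equals $\delta_a$ on the open ball of radius $\frac12$ about $a$.
\item Assume in addition that $\nu$ is $\bz^d$-periodic. Then $\nu=\sum_{a\in\bz^d}\delta_a$ on $\br^d\times U$. Moreover, for each $k$ and each choice of sign, the restriction of $\nu$ to $\br^d\times(\pm v_k+U)$ is carried by
$$\{(t,\pm v_k):\xi_k\cdot t\equiv\pm c_k\},$$
and it gives mass one to $[0,1)^d\times\{\pm v_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessarily $\nu(\{0\})=1$. The measure $\nu':=\nu-\delta_0$ satisfies $\chi_\Omega*\nu'=1-\chi_\Omega$ a.e. Integrating over $\Omega$ shows that $\nu'$ is carried by
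$$N:=\{z:|\Omega\cap(\Omega+z)|=0\}.$$
As $\frac34Q_n\subset\Omega$, this proves (1) for $a=0$.

Since $\Omega$ is compact, the function $p\mapsto\nu'(p-\Omega)$ is upper semicontinuous. It equals $1$ almost everywhere outside $\Omega$, so it is at least $1$ at every $p\in\partial\Omega$. If $p\in\partial\Omega$, $z\in N$ and $p\in\Omega+z$, then $p\in\partial\Omega+z$, because each neighborhood of $p$ meets $\Omega$ in positive measure. Let $\sigma$ denote $(n-1)$-dimensional Hausdorff measure. Fubini's theorem gives, for every Borel set $\Sigma\subset\partial\Omega$,
\begin{equation}\label{eq2.4}
\sigma(\Sigma)\leq\int_N\sigma\big(\Sigma\cap(\partial\Omega+z)\big)\,d\nu'(z).
\end{equation}

The boundary of $\Omega$ is contained in finitely many hyperplanes and finitely many of the quadrics
\begin{align*}
X_j^\pm&:\quad x_j=\pm\tfrac12+\eta\Big(\rho^2-\sum_{i\neq j}x_i^2-|y-y_*|^2\Big),\\
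Y_{k,r}^-&:\quad h_{v_k}(y)=-\tfrac12+\eta\big(\rho^2-(\xi_k\cdot x-r)^2-q(\pi_{v_k}y-w_k)\big),\\
Y_{k,r}^+&:\quad h_{v_k}(y)=\tfrac12+\eta\big(\rho^2-(\xi_k\cdot x-c_k-r)^2-q(\pi_{v_k}y-w_k)\big),
\end{align*}
where $r\in\bz$. In suitable linear coordinates, each of these quadrics is the graph of a polynomial of degree two. So a polynomial which vanishes on a subset of it of positive $\sigma$-measure is divisible by its equation. It follows that such a quadric meets every hyperplane in a $\sigma$-null set. It also meets a translate of any quadric in the list in a $\sigma$-null set, unless the two equations are proportional.

The kernel of the quadratic part is $\br u_j$ for $X_j^\pm$, and $\xi_k^\perp\times\br v_k$ for $Y_{k,r}^\pm$. By Definition \ref{def1.4} these kernels are all different. Comparing the remaining coefficients, we find that the only possible coincidences with $X_j^+$ and $Y_{k,r}^+$ are
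\begin{equation}\label{eq2.5}
\begin{aligned}
X_j^+&=X_j^\pm+z,&&\mbox{with }z=0\mbox{ or }z=u_j;\\
Y^+_{k,r}&=Y^+_{k,r'}+z,&&\mbox{with }z=(t,0),\ \xi_k\cdot t\equiv0;\\
Y^+_{k,r}&=Y^-_{k,r'}+z,&&\mbox{with }z=(t,v_k),\ \xi_k\cdot t\equiv c_k.
\end{aligned}
\end{equation}

Apply \eqref{eq2.4} to the curved part $\Sigma$ of the boundary of $A_j^+$. As $0\notin N$, only $z=u_j$ contributes, so $\nu(\{u_j\})\geq1$. The curved part of the boundary of $A_j^-$ gives $\nu(\{-u_j\})\geq1$ in the same way. The translates of $\nu$ by $\mp u_j$ now satisfy the hypothesis of the lemma, and (1) follows from the case $a=0$.

Now let $\nu$ be $\bz^d$-periodic. Its unit atoms on $\bz^d$ already cover the slab $\br^d\times U$ once. Any translate $\Omega+z$ with $z\in\br^d\times U$ meets this slab in positive measure. So $\nu$ has no other mass in the slab.

Let $\Sigma$ be the curved part of the boundary of $D_k^+$, and suppose that $z\in N$ contributes to \eqref{eq2.4}. By \eqref{eq2.5}, $z=(t,0)$ or $z=(t,v_k)$. In both cases a point $(x,y)\in\Sigma\cap(\Omega+z)$ has $x\in Q_d\cap(Q_d+t)$. As $\Sigma$ is a graph over the variables $(x,\pi_{v_k}y)$, the set $Q_d\cap(Q_d+t)$ must have positive measure. This excludes $z=(t,0)$, since $Q_d\times U$ would overlap its translate.

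Let $\mu$ be the restriction of $\nu$ to $\{(t,v_k):\xi_k\cdot t\equiv c_k\}$, regarded as a periodic measure on $\br^d$. We have shown that
$$\sigma(\Sigma)\leq\int_\Sigma\mu(x-Q_d)\,d\sigma(x,y).$$
For almost every $x$ we have $\mu(x-Q_d)=\mu([0,1)^d)$. Hence $\mu([0,1)^d)\geq1$. The translates of $Q_d\times U$ by this part of $\nu$ therefore cover $\br^d\times(v_k+U)$ at least once, almost everywhere. As before, it follows that $\mu([0,1)^d)=1$ and that $\nu$ has no other mass in $\br^d\times(v_k+U)$. For the opposite sign, use $D_k^-$ in place of $D_k^+$.
\end{proof}

\begin{proposition}\label{pr2.5}
If $\Omega$ tiles, then \eqref{eqT} has a solution.
\end{proposition}

\begin{proof}
Let $\Omega$ tile by $\mathcal T$, with $0\in\mathcal T$. For each $z\in\mathcal T$, Lemma \ref{lem2.4} applies to the counting measure of $\mathcal T-z$. Part (1) gives $z\pm u_j\in\mathcal T$, so $\mathcal T$ is $\bz^d$-periodic.

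By part (2), if $(t,y)\in\mathcal T$, then the points of $\mathcal T$ at height $y$ form a single coset of $\bz^d$, and there are points $(t',y\pm v_k)\in\mathcal T$ with $\xi_k\cdot(t'-t)\equiv\pm c_k$. Since the $v_k$ generate $\bz^m$, for each $\ell\in\bz^m$ we can choose a point $(t(\ell),\ell)\in\mathcal T$. This function $t$ solves \eqref{eqT}.
\end{proof}

\begin{proposition}\label{pr2.6}
If $\Omega$ is spectral, then \eqref{eqS} has a solution.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a spectrum. For $f\in L^2(\Omega)$ and $\omega\in\br^n$, Parseval's identity for $fe_\omega$ reads
\begin{equation}\label{eq2.6}
\sum_{\lambda\in\Lambda}|\widehat f(\lambda-\omega)|^2=\|f\|_2^2.
\end{equation}
The set $\Lambda$ is separated, because $\widehat{\chi_\Omega}$ has no zeros near $0$. By \eqref{eq2.6} with a smooth $f$, it meets every ball of some fixed radius. Put $\Lambda_R:=\Lambda\cap[-R,R]^n$. Then $|\Lambda_R|$ is comparable to $R^n$, and for fixed $r$ only $o(|\Lambda_R|)$ points of $\Lambda$ lie within distance $r$ of the boundary of this cube.

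\smallskip
{\it Step 1: a measure satisfying Lemma \ref{lem2.4}.} The function
$$p_R:=\frac1{|\Lambda_R|}\Big|\sum_{\lambda\in\Lambda_R}e_\lambda\Big|^2$$
is even and nonnegative. By orthogonality, it has integral one over every translate of $\Omega$. Along a sequence $R\to\infty$, which we fix, the measures $p_R(z)\,dz$ therefore converge vaguely to a positive measure $\nu$ with $\chi_\Omega*\nu=1$ a.e.

For $\psi\in C_c^\infty(\br^n)$ write $\widetilde\psi(z):=\overline{\psi(-z)}$, and put
$$E(\psi):=\int\psi*\widetilde\psi\,d\nu,\qquad S_\psi(\lambda'):=\sum_{\lambda\in\Lambda}|\widehat\psi(\lambda-\lambda')|^2 .$$
The function $S_\psi$ is bounded. Expanding $p_R$ and using the rapid decay of $\widehat\psi$, we get
\begin{equation}\label{eq2.7}
E(\psi)=\lim_R\frac1{|\Lambda_R|}\sum_{\lambda,\lambda'\in\Lambda_R}|\widehat\psi(\lambda-\lambda')|^2=\lim_R\frac1{|\Lambda_R|}\sum_{\lambda'\in\Lambda_R}S_\psi(\lambda').
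\end{equation}
If $\varphi$ is supported near $0$, then \eqref{eq2.6} and \eqref{eq2.7} give $E(\varphi)=\|\varphi\|_2^2$. Take $\varphi\geq0$ with $\|\varphi\|_2=1$, so that $0\leq\varphi*\widetilde\varphi\leq1=\varphi*\widetilde\varphi(0)$, and shrink its support to $0$. This gives $\nu(\{0\})=1$.

\smallskip
{\it Step 2: test functions with $E=0$.} By Lemma \ref{lem2.4}(1),
\begin{equation}\label{eq2.8}
E\big(\varphi-\varphi(\cdot-u_j)\big)=0
\end{equation}
for every smooth $\varphi$ supported near $0$. The form $E$ is positive semidefinite by \eqref{eq2.7}. By the Cauchy--Schwarz inequality, $\int(\varphi-\varphi(\cdot-u_j))*g\,d\nu=0$ for all $g\in C_c^\infty(\br^n)$. Letting $\varphi$ tend to $\delta_0$ shows that $\nu$ is $\bz^d$-periodic. So Lemma \ref{lem2.4}(2) applies.

Fix real smooth functions $\varphi$ on $\br^n$ and $\beta$ on $\br^m$, supported very near $0$, whose Fourier transforms have no zeros. One may take $f*\widetilde f$ times a Gaussian, with $f$ real, smooth, nonzero and of small support. Fix also $\alpha\in C_c^\infty(\br^d)$ with $\sum_{a\in\bz^d}\alpha(x+a)=1$. Put
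$$\beta_k(y):=\beta(y)-e^{-2\pi ic_k}\beta(y-v_k),\qquad\psi_k(x,y):=\alpha(x)e_{\xi_k}(x)\beta_k(y).$$
The $\bz^d$-periodization of $\alpha*\widetilde\alpha$ is also $1$, so
$$E(\psi_k)=\int_{[0,1)^d\times\br^m}e_{\xi_k}(x)\,(\beta_k*\widetilde{\beta_k})(y)\,d\nu(x,y).$$
The function $\beta_k*\widetilde{\beta_k}$ is supported in $U\cup(v_k+U)\cup(-v_k+U)$. It takes the value $2\|\beta\|_2^2$ at $0$ and the values $-e^{\mp2\pi ic_k}\|\beta\|_2^2$ at $\pm v_k$. Lemma \ref{lem2.4}(2) now gives $E(\psi_k)=0$.

Let $\Psi$ be the finite family consisting of the functions $\varphi-\varphi(\cdot-u_j)$ and $\psi_k$. Then $E$ vanishes on $\Psi$, and
\begin{equation}\label{eq2.9}
\widehat{\psi_k}(\xi_k,\zeta)=\widehat\beta(\zeta)\big(1-e^{-2\pi i(c_k+v_k\cdot\zeta)}\big),\quad(\zeta\in\br^m).
\end{equation}

\smallskip
{\it Step 3: a limit of translates of $\Lambda$.} By \eqref{eq2.7}, the bounded nonnegative function $S:=\sum_{\psi\in\Psi}S_\psi$ has mean zero along the sets $\Lambda_R$. Since $\Lambda$ is separated, so does the function $\lambda\mapsto\sum_{\lambda'\in\Lambda,\,|\lambda'-\lambda|\leq r}S(\lambda')$, for each $r\in\mathbb N$. Choose $\lambda_r\in\Lambda$ at which this sum is less than $1/r$. A subsequence of the sets $\Lambda-\lambda_r$ converges, locally in the Hausdorff sense, to a separated set $\Lambda'$ containing $0$. By continuity,
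\begin{equation}\label{eq2.10}
\widehat\psi=0\quad\mbox{on }\Lambda'-\Lambda',\qquad(\psi\in\Psi).
\end{equation}
For $\psi=\varphi-\varphi(\cdot-u_j)$, $j\leq d$, this says that $\Lambda'\subset\bz^d\times\br^m$.

For smooth $f$ supported in the interior of $Q_d\times U$, the identity \eqref{eq2.6} with $\omega=\lambda_r$ passes to the limit, since $\widehat f$ decays rapidly and the sets are uniformly separated. Thus $\sum_{\lambda\in\Lambda'}|\widehat f(\lambda)|^2=\|f\|_2^2$. By density, this holds for all $f\in L^2(Q_d\times U)$.

For $\gamma\in\bz^d$, apply this to $f(x,y)=\chi_{Q_d}(x)e_\gamma(x)\beta(y)$. On $\bz^d\times\br^m$, the transform of $f$ vanishes off $\{\gamma\}\times\br^m$. Hence $\Lambda'$ contains a point $(\gamma,\theta(\gamma))$. Finally, apply \eqref{eq2.9} and \eqref{eq2.10} to the difference $(\xi_k,\theta(\gamma+\xi_k)-\theta(\gamma))$. It follows that $\theta$ solves \eqref{eqS}.
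\end{proof}

It remains to find equations which are solvable on one side only. Consider the following vectors $a_k\in\{0,1\}^4$, $b_k\in\{0,1\}^3$ and numbers $c_k$. Vectors are written as strings of digits.
\begin{equation}\label{eq2.11}
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\ \hline
a_k&0100&1000&1000&0001&1101&1010&0110&1111\\
b_k&001&101&011&100&010&010&100&110\\
c_k&0&0&0&0&0&0&0&\frac12
\end{array}
\end{equation}
Note that $c_k\equiv-c_k$ for all $k$.

\begin{lemma}\label{lem2.7}
\begin{enumerate}
\item There is a function $F:\bz^3\to\br^4$, with $F_3=F_2+F_4$, such that $a_k\cdot(F(\gamma+b_k)-F(\gamma))\equiv c_k$ for all $k$ and $\gamma$.
\item There is no function $G:\bz^4\to\br^3$ such that $b_k\cdot(G(\ell+a_k)-G(\ell))\equiv c_k$ for all $k$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put
$$F_1:=\frac{(\gamma_1+\gamma_2-\gamma_3)^2}4,\quad F_2:=\frac{\gamma_1\gamma_2}2,\quad F_4:=\frac{\gamma_2\gamma_3}2-\frac{\gamma_2^2}4,\quad F_3:=F_2+F_4 .$$
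The cases $k\leq4$ are immediate. For $k=5,6$ we have
$$a_k\cdot F=F_1+F_2+F_4=\tfrac14(\gamma_1-\gamma_3)^2+\gamma_1\gamma_2,$$
which modulo $1$ does not depend on $\gamma_2$. For $k=7$, $a_7\cdot F=2F_2+F_4\equiv F_4$ does not depend on $\gamma_1$. For $k=8$,
$$a_8\cdot F=F_1+2F_2+2F_4\equiv F_1+\tfrac12\gamma_2 .$$
Adding $b_8=(1,1,0)$ to $\gamma$ changes $F_1$ by an integer and $\frac12\gamma_2$ by $\frac12$.

(2) Take the six points
$$r_1=(1,1,0,0),\quad r_2=(0,0,0,0),\quad r_3=(0,0,-1,0),$$
$$s_1=(1,0,0,0),\quad s_2=(0,1,0,0),\quad s_3=(1,1,0,1),$$
and consider the two arrays
$$(s_j-r_i)_{i,j}=\begin{pmatrix}-a_1&-a_2&a_4\\ a_3&a_1&a_5\\ a_6&a_7&a_8\end{pmatrix},\qquad
(\omega_{ij}):=\begin{pmatrix}-b_1&b_2&-b_4\\ b_3&-b_1&-b_5\\ -b_6&-b_7&b_8\end{pmatrix}.$$
Every row and every column of $(\omega_{ij})$ has sum zero. So, for any $G$,
$$\sum_{i,j}\omega_{ij}\cdot\big(G(s_j)-G(r_i)\big)=0 .$$
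The two arrays have the same index $k$ in each position. If $G$ satisfied the congruences, the term with $i=j=3$ would be $\equiv\frac12$ and the other eight terms would be $\equiv0$. This is a contradiction.
\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorem \ref{th2}]
Take the corrugated prism of Definition \ref{def2.1}. It satisfies \eqref{eq1.1} by Lemma \ref{lem2.2}. Statement (1) follows from Propositions \ref{pr2.3} and \ref{pr2.5}, and statement (2) from Propositions \ref{pr2.3} and \ref{pr2.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(1) Let $m=4$ and $d=n-4\geq3$. With the data \eqref{eq2.11}, put $v_k:=a_k$ and $\xi_k:=(b_k,0,\dots,0)$. This is a system of links. By Lemma \ref{lem2.7}(1), $\theta(\gamma):=F(\gamma_1,\gamma_2,\gamma_3)$ solves \eqref{eqS}. The first three coordinates of a solution of \eqref{eqT} would contradict Lemma \ref{lem2.7}(2). So the set given by Theorem \ref{th2} is spectral and does not tile.

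(2) Let $m=3$ and $d=n-3\geq3$. Define $\varpi:\bz^4\to\bz^d$ by
$$\varpi(\ell):=(\ell_1,\ \ell_2+\ell_3,\ \ell_3+\ell_4,\ 0,\dots,0),$$
and put $v_k:=b_k$, $\xi_k:=\varpi(a_k)$. The first three coordinates of $\xi_1,\dots,\xi_8$ are
$$010,\quad100,\quad100,\quad001,\quad111,\quad111,\quad021,\quad122 .$$
The fifth and sixth triples $(v_k,\xi_k,c_k)$ coincide. Listing this triple once, we obtain a system of links.

Let $t:=(F_1,F_2,F_4,0,\dots,0)$. Since $F_3=F_2+F_4$, we have $\xi_k\cdot t=a_k\cdot F$, so $t$ solves \eqref{eqT} by Lemma \ref{lem2.7}(1). If $\theta$ solved \eqref{eqS}, then $G:=\theta\circ\varpi$ would contradict Lemma \ref{lem2.7}(2). So the set given by Theorem \ref{th2} tiles and is not spectral.
\end{proof}

\end{document}
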